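# A formula for hypereuclidean maps and the Novikov Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dranishnikov proved that the universal cover of a closed aspherical manifold with fundamental group of finite asymptotic dimension becomes hypereuclidean after multiplication by a Euclidean space, and he applied this to the Novikov Conjecture. We obtain the required map, and its equivariant version, from one explicit formula. The same formula gives the Novikov Conjecture for all groups with finite asymptotic dimension and finite classifying space, without operator algebras, surgery theory or a descent principle.

## §1 Introduction

Let $N$ be a closed oriented smooth manifold with Hirzebruch class $L(N)$. The number $\langle L(N),[N]\rangle$ is the signature of $N$, so it depends only on the oriented homotopy type. A map $u:N\to B\Gamma$ and a class $a\in H^*(B\Gamma;\mathbf Q)$ define the higher signature
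$$\sigma_a(N,u)=\langle L(N)\cup u^*a,[N]\rangle .$$
The Novikov Conjecture for $\Gamma$ predicts that $\sigma_a(N',uh)=\sigma_a(N,u)$ for every orientation-preserving homotopy equivalence $h:N'\to N$ of such manifolds.

For groups with finite $B\Gamma$ and finite asymptotic dimension the conjecture was first proved by Yu [Yu], using controlled operator K-theory. Other analytic proofs pass through amenable actions [H-R], [Hi] or $C_0$ coarse geometry [Wr]. The topological proofs [Ba], [C-G], [C-F-Y], [D-F-W] use controlled K- and L-theory. All of these work by establishing the injectivity of an assembly map.

A more geometric approach uses Gromov's *hypereuclidean* manifolds. These are the $m$-manifolds that admit a proper Lipschitz map of degree one to $\mathbf R^m$. Let $X$ be the universal cover of a closed aspherical manifold $M$, and suppose that $\Gamma=\pi_1(M)$ has finite asymptotic dimension. The main theorem of Dranishnikov's paper [Dr1] says that $X\times\mathbf R^n$ is hypereuclidean for some $n$, that this holds in an equivariant form, and that $M$ satisfies the Novikov Conjecture (Theorem 4.9, Lemma 5.3 and Theorem 5.1 there).

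His proof improves Lipschitz constants one skeleton at a time, by homotopies in iterated loop spaces of suspensions. It then applies the Shchepin spectral theorem and the Ferry–Weinberger Descent Principle. The extension to all groups with finite $B\Gamma$ requires the Davis reflection construction.

We prove all of these statements directly. In §2 we replace the induction by the formula
$$\Phi(z,v)=\big(\chi(z,v)\,f(g(z,v)),\ v-\varphi(z)\big).$$
Here $\varphi$ and the cutoff $\chi$ are Lipschitz, and $g$ is locally independent of $z$. Hence $\Phi$ is Lipschitz in $z$ however badly $f$ behaves. In §3 we apply the formula to the nerve of a cover of $X$. In §4 we conclude that $X\times\mathbf R^{2d+2}$ is hypereuclidean if $\operatorname{asdim}\Gamma\le d$, and that $X\times\mathbf R^{4d+4}$ is equivariantly hypereuclidean. In §5, which is independent of §4, we prove the Novikov Conjecture. The results of [Dr1] on mod $p$ acyclicity and on expanders play no part in this chain, and we do not treat them.

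Several ideas come from earlier work. Trading a large Lipschitz constant into a Euclidean factor, and using covers whose scale grows at infinity, are ideas of [Dr1]. A map of a similar shape, $(\varphi(x)-v,\beta(v))$, is used in [C-W-Z] for spheres in Banach spaces. There $\varphi$ is almost injective and the number of added coordinates is not bounded. The point of our formula is that this number depends only on the dimension of the nerve. The use of a parameter space in §5 follows [F-H] and [C-G-M]; see also [Dr2]. Lemma 5.1 is a known bounded version of Novikov's theorem [N] (compare [P-R-W]). We include a proof, adapted from Gromov's proof of the topological invariance of Pontryagin classes [G].

## §2 The trading formula

All maps are continuous, $|\cdot|$ is the maximum norm, and $t_+=\max\{t,0\}$.

DEFINITION. A map $f:Y\to\mathbf R^k$ of a locally compact space is *admissible* if $f^{-1}(0)$ is compact. A homotopy is admissible if it is admissible as a map of $Y\times[0,1]$.

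An admissible map pulls the generator of $H^k(\mathbf R^k,\mathbf R^k\setminus0)$ back to a class $[f]\in H^k_c(Y)$, which is invariant under admissible homotopies. For a proper map of a connected oriented $k$-manifold this class is the degree. We write $[\mathbf R^n]$ for the generator of $H^n_c(\mathbf R^n)$.

**Proposition 2.1.** *Let $\alpha:Y\times\mathbf R^n\to\mathbf R^k$ and $\varphi:Y\to\mathbf R^n$ be maps such that $\alpha_0(y)=\alpha(y,\varphi(y))$ is admissible. Then $(\alpha(y,v),v-\varphi(y))$ is admissible, with class $[\alpha_0]\times[\mathbf R^n]$.*

*Proof.* The linear homotopy to $(\alpha_0(y),v-\varphi(y))$ does not change the zero set. Follow it by the admissible homotopy $(\alpha_0(y),v-\tau\varphi(y))$, with $\tau$ going from $1$ to $0$. ∎

Let $K$ be a simplicial complex whose simplices have at most $n$ vertices. Let $CK$ be the set of nonzero, nonnegative functions $z$ on the vertices of $K$ whose support spans a simplex. We denote this closed simplex by $\langle z\rangle$ and give $CK$ the metric $|z-z'|$.

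List the values of $z$ in decreasing order, padded with zeros, as $z_1\ge\dots\ge z_n\ge z_{n+1}=0$. Put
$$\varphi(z)=(z_1-z_2,\ z_2-z_3,\ \dots,\ z_n-z_{n+1})\in\mathbf R^n .$$
Each $z_i$ is 1-Lipschitz in $z$, so $\varphi$ is 2-Lipschitz. Also $|\varphi(z)|\le|z|\le n|\varphi(z)|$.

If $\varphi_i(z)>0$, the $i$ vertices with the largest values span a well-defined face $\sigma_i(z)$ of $\langle z\rangle$. When both faces are defined,
$$\sigma_i(z)\ne\sigma_i(z')\quad\Longrightarrow\quad\varphi_i(z)+\varphi_i(z')\le2|z-z'|.\tag{2.1}$$
Indeed, take a vertex $a$ of $\sigma_i(z)$ not in $\sigma_i(z')$, and a vertex $a'$ of $\sigma_i(z')$ not in $\sigma_i(z)$. Then add the inequalities $\varphi_i(z)\le z(a)-z(a')$ and $\varphi_i(z')\le z'(a')-z'(a)$.

For $v\in\mathbf R^n$ put
$$\chi(z,v)=\Big(\tfrac12|v|-|v-\varphi(z)|\Big)_+ .$$
On the open set $W=\{\chi>0\}$ we have $v\neq0$, and
$$|v_i|\ge\tfrac12|v|\quad\Longrightarrow\quad\varphi_i(z)\ge\chi(z,v)>0.\tag{2.2}$$
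Writing $b_i(z)$ for the barycenter of $\sigma_i(z)$, we can therefore define on $W$
$$g(z,v)=\frac{\sum_i\big(|v_i|-\frac12|v|\big)_+\,b_i(z)}{\sum_i\big(|v_i|-\frac12|v|\big)_+}\in\langle z\rangle .$$
By (2.1) and (2.2), the barycenters that occur near a given point of $W$ are locally constant. So $g:W\to K$ is continuous and locally independent of $z$.

**Lemma 2.2 (Trading formula).** *Let $f:K\to\mathbf R^k$ be a map with $|f|\le1$. Define $\Phi:CK\times\mathbf R^n\to\mathbf R^k\times\mathbf R^n$ by*
$$\Phi(z,v)=\big(\chi(z,v)\,f(g(z,v)),\ v-\varphi(z)\big),$$
*where the first component is zero outside $W$. Then $\Phi$ is continuous, and*

1. $|\Phi(z,v)-\Phi(z',v)|\le2|z-z'|$;
2. $|z|\le5n|\Phi(z,v)|$ *if $|f|=1$ on $\langle z\rangle$;*
3. *the first component vanishes if $|z|\ge\frac32n|v|$.*

*Proof.* Continuity holds because $f$ is bounded.

(1) The second components differ by at most $2|z-z'|$. Write $\chi,\chi',g,g'$ for the values at $(z,v)$ and $(z',v)$. If $\chi\chi'=0$ or $g=g'$, the first components differ by at most $|\chi-\chi'|\le2|z-z'|$. Otherwise $\sigma_i(z)\neq\sigma_i(z')$ for some $i$ with $|v_i|>\frac12|v|$. By (2.2) and (2.1), the first components then differ by at most
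$$\chi+\chi'\le\varphi_i(z)+\varphi_i(z')\le2|z-z'| .$$

(2) Both $\chi$ and $|v-\varphi(z)|$ are at most $|\Phi|$, and their sum is at least $\frac12|v|$. Hence $|v|\le4|\Phi|$ and $|\varphi(z)|\le5|\Phi|$.

(3) On $W$ we have $|\varphi(z)|<\frac32|v|$. ∎

The construction involves no choices. So if a group acts simplicially on $K$ and $f$ is invariant, then $\Phi$ is invariant.

## §3 Stable Lipschitz approximation

In this section $M$ is a connected aspherical closed manifold or finite polyhedron with a geodesic metric. Its universal cover $X$ carries the lifted metric $d_X$ and a base point $x_0$, and $\Gamma=\pi_1(M)$.

We assume that $\operatorname{asdim}\Gamma=\operatorname{asdim}X\le d$. Thus for every integer $j\ge1$ there is a uniformly bounded open cover $\mathcal U_j$ of $X$, of multiplicity at most $d+1$, such that every ball of radius $j$ lies in a member of $\mathcal U_j$.

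Let $\Delta$ be the full simplicial complex on the vertex set $\Gamma$. Let $\Delta(x,D)$ be its finite face spanned by the elements $\gamma$ with $d_X(x,\gamma x_0)\le D$. Fix $r_0>\operatorname{diam}M$.

**Proposition 3.1.** *There are equivariant maps $\mu:X\to\Delta$ and $c:\Delta\to X$, and a nondecreasing function $\omega$, such that $\mu(x)\in\Delta(x,r_0)$ and $c(\Delta(x,D))$ lies within distance $\omega(D)$ of $x$. The map $c\mu$ is equivariantly homotopic to the identity.*

*Proof.* Take for $\mu$ an equivariant partition of unity subordinate to the $r_0$-balls about the points $\gamma x_0$. The group $\Gamma$ is torsion free, so it acts freely on $\Delta$. The universal property of $X=E\Gamma$ now gives both $c$ and the homotopy.

For fixed $D$, the pairs $(x,\nu)$ with $\nu\in\Delta(x,D)$ lie in the $\Gamma$-translates of one compact set. The invariant function $d_X(x,c(\nu))$ is therefore bounded on them. ∎

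We allow parameters. Let $P$ be a $\Gamma$-covering of a countable, locally finite simplicial complex of dimension at most $b$, and put
$$Y=(X\times P)/\Gamma,\qquad n=2(b+1)(d+1).$$
We identify maps on $Y$ with invariant maps on $X\times P$ and write $y=(x,p)$. The basic example is $P=\Gamma$, for which $Y=X$.

The barycentric coordinate of $p$ at a vertex $w$ is denoted by $\lambda_w(p)$, and $|p-p'|=\max_w|\lambda_w(p)-\lambda_w(p')|$. Constants $C_\sigma$ depend on a simplex $\sigma$ of $P$ and may change from line to line.

**Lemma 3.2.** *There are a $\Gamma$-complex $K$, whose simplices have at most $n$ vertices, and equivariant maps $\psi:X\times P\to CK$ and $\beta:K\to X\times P$ such that*

1. $|\psi(x,p)-\psi(x',p)|\le d_X(x,x')$;
2. $|\psi(x,p)-\psi(x,p')|\le C_\sigma|p-p'|\,|\psi(x,p)|$ *for $p,p'\in\sigma$;*
3. *$|\psi|$ is a proper function on $Y$;*
4. *the set $\beta(\langle\psi(y)\rangle)$ leaves every compact subset of $Y$ as $y\to\infty$ in $Y$;*
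5. *if $\kappa:X\times P\to K$ is an equivariant map with $\kappa(y)\in\langle\psi(y)\rangle$, then $\beta\kappa:Y\to Y$ is properly homotopic to the identity.*

*Proof.* Put $D_j=r_0+\operatorname{mesh}\mathcal U_j$. Choose $R_0<R_1<\cdots$ with
$$R_{j-1}\ge2\omega(D_j),\qquad R_j-R_{j-1}\ge2j\qquad(j\ge1),$$
and set
$$\theta_j(t)=\min\{j,\ \operatorname{dist}(t,\mathbf R\setminus(R_{j-1},R_{j+1}))\},\qquad\theta=\max_j\theta_j .$$
At most two of the $\theta_j$ are nonzero at any point. The function $\theta$ is 1-Lipschitz, and $\theta\ge j$ on $[R_j,R_{j+1}]$.

Label the vertices $w$ of $P$ by elements $\gamma_w\in\Gamma$ so that $\gamma_{\gamma w}=\gamma\gamma_w$. Choose numbers $\rho_w\ge R_1$ that are constant on orbits and such that each bounded interval contains the numbers of only finitely many orbits. Put $t_w(x)=d_X(x,\gamma_wx_0)+\rho_w$.

The vertices of $K$ are the triples $a=(w,j,U)$ with $\emptyset\ne U\in\mathcal U_j$, and $\Gamma$ acts on the first entry. A set of at most $n$ triples spans a simplex if their first entries span a simplex of $P$. Define
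$$\psi(x,p)(a)=\lambda_w(p)\,\min\{\operatorname{dist}(x,X\setminus\gamma_wU),\ \theta_j(t_w(x))\}.$$
At most $(b+1)\cdot2\cdot(d+1)=n$ of these numbers are nonzero, and (1) is clear.

Some set $\gamma_wU$ with $U\in\mathcal U_j$ contains the $j$-ball about $x$, and $\theta_j\le j$. Therefore
$$|\psi(x,p)|=\max_w\lambda_w(p)\,\theta(t_w(x))>0.\tag{3.1}$$
Some $\lambda_w(p)$ is at least $1/(b+1)$. A bound on $|\psi(y)|$ thus bounds $t_w(x)$ for a vertex $w$ whose star contains $p$. This proves (3).

For $p,p'\in\sigma$, the left side of (2) is at most $|p-p'|\max_{w\in\sigma}\theta(t_w(x))$. The numbers $\theta(t_w(x))$, $w\in\sigma$, are at least $1$ and differ from each other by at most $C_\sigma$. So (2) follows from (3.1).

For each $U$ choose $\gamma_U\in\Gamma$ with $\operatorname{dist}(\gamma_Ux_0,U)<r_0$. For $a=(w,j,U)$ put $w_a=w$ and $\gamma_a=\gamma_w\gamma_U$. In barycentric coordinates, define
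$$\beta\Big(\sum s_a\,a\Big)=\Big(c\big(\sum s_a\gamma_a\big),\ \sum s_aw_a\Big).$$

Let $y=(x,p)$ with $p\in\sigma$. If $a=(w,j,U)$ is a vertex of $\langle\psi(y)\rangle$, then $w\in\sigma$, $d_X(x,\gamma_ax_0)\le D_j$, and $t_w(x)>R_{j-1}\ge2\omega(D_j)$. Let $D$ be the largest $D_j$ that occurs. Then
$$\omega(D)\le\tfrac12d_X(x,x_0)+C_\sigma .$$
Consequently, all points of $S(y)=c(\Delta(x,D))\times\sigma$ have first coordinate at distance at least $\frac12d_X(x,x_0)-C_\sigma$ from $x_0$.

The set $S(y)$ contains $\beta(\langle\psi(y)\rangle)$. It also contains the path from $\beta\kappa(y)$ to $(c\mu(x),p)$ given by linear interpolation in $\Delta$ and in $\sigma$. Now $Y$ is a locally finite union of closed subspaces $X\times\sigma$, one for each simplex of $P/\Gamma$. Hence (4) holds, and $\beta\kappa$ is properly homotopic to $c\mu\times1$.

Finally, the equivariant homotopy from $c\mu$ to the identity has uniformly bounded tracks, because $M$ is compact. This gives (5). ∎

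**Theorem 3.3.** *For every admissible $f:Y\to\mathbf R^k$ there is a proper map $F:Y\times\mathbf R^n\to\mathbf R^{k+n}$ with $[F]=[f]\times[\mathbf R^n]$ such that*

* (a) $|F(x,p,v)-F(x',p,v)|\le2d_X(x,x')$;
* (b) *for every $R$, the maps $F(y,\cdot)$, $y\in Y$, are uniformly equicontinuous on $\{|v|\le R\}$;*
* (c) $|F(x,p,v)-F(x,p',v)|\le C_\sigma|p-p'|\,(1+|F(x,p,v)|)$ *for $p,p'\in\sigma$.*

*Proof.* Multiplying $f$ by a positive function, we may assume that $|f|\le1$, with equality outside a compact set. Apply Lemma 2.2 to $f\beta:K\to\mathbf R^k$ and put
$$F(y,v)=\Phi(\psi(y),v).$$

By Lemma 3.2(4), $|f\beta|=1$ on $\langle\psi(y)\rangle$ for all $y$ outside a compact set. Lemma 2.2(2) therefore gives a constant $C$ such that, for all $y$ and $v$,
$$|\psi(y)|\le5n|F(y,v)|+C.\tag{3.2}$$
Since $|\psi|$ is proper and $|v|\le|F(y,v)|+|\psi(y)|$, the map $F$ is proper.

Properties (a) and (c) follow from Lemma 2.2(1), Lemma 3.2(1),(2) and (3.2). For (b), note that the second component of $F$ is 1-Lipschitz in $v$. The first component has compact support in $Y\times\{|v|\le R\}$, by Lemma 2.2(3).

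On the graph $v=\varphi(\psi(y))$ we have $\chi>0$. There the first component of $F$ is a positive multiple of $f\beta\kappa(y)$, where $\kappa(y)=g(\psi(y),\varphi(\psi(y)))$. By Lemma 3.2(5), $[f\beta\kappa]=[f]$. Proposition 2.1 now computes $[F]$. ∎

## §4 Hypereuclidean manifolds

It remains to stretch the Euclidean factor. We give $X\times\mathbf R^n$ the maximum metric, which is geodesic.

**Lemma 4.1.** *Let $F$ be as in Theorem 3.3. There is an orientation-preserving homeomorphism $\xi$ of $\mathbf R^n$ such that all the maps $G_p(x,\eta)=F(x,p,\xi(\eta))$ satisfy*
$$|G_p(\zeta)-G_p(\zeta')|\le3\operatorname{dist}(\zeta,\zeta')+3\qquad(\zeta,\zeta'\in X\times\mathbf R^n).$$

*Proof.* By (b) there is a continuous nondecreasing function $\Lambda>0$ with the following property: if $|v'|\le|v|$ and $|v-v'|\le2/\Lambda(|v|)$, then $|F(y,v)-F(y,v')|\le1$ for all $y$. Let $\xi$ be the inverse of $v\mapsto\Lambda(|v|)v$.

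Suppose that $|\eta-\eta'|\le1$, and let $v=\xi(\eta)$ and $v'=\xi(\eta')$, with $|v'|\le|v|$. Write $\Lambda=\Lambda(|v|)$ and $\Lambda'=\Lambda(|v'|)$. Then $(\Lambda-\Lambda')|v'|\le|\eta|-|\eta'|\le1$, so
$$\Lambda|v-v'|\le|\eta-\eta'|+(\Lambda-\Lambda')|v'|\le2 .$$
Together with (a), this shows that $G_p$ changes by at most $3$ between points at distance at most $1$. Subdividing a geodesic gives the claim. ∎

Now let $M$ be a closed aspherical $m$-manifold. For $m\le1$ the space $X$ is Euclidean, $\Gamma$ acts by translations, and the theorems below are obvious. So let $m\ge2$.

If $A\subset X$ is a point or an arc, then $X\setminus A$ has the homology of $S^{m-1}$ by Alexander duality. By obstruction theory, the degree is then a bijection from the homotopy classes of maps $X\setminus A\to S^{m-1}$ to $\mathbf Z$. Multiplying a map $X\setminus\{x_0\}\to S^{m-1}$ of degree one by $d_X(x,x_0)$, we obtain a map $f_0:X\to\mathbf R^m$ that vanishes only at $x_0$ and has $[f_0]=1$.

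**Theorem 4.2.** *Let $X$ be the universal cover of a closed aspherical manifold with $\operatorname{asdim}X\le d$. Then $X\times\mathbf R^{2d+2}$ is hypereuclidean.*

*Proof.* Apply Theorem 3.3 to $f_0$ with $P=\Gamma$ and $b=0$. Then apply Lemma 4.1. The resulting map $G$ is proper of degree one, and it is 6-Lipschitz on a maximal 1-separated subset of $X\times\mathbf R^{2d+2}$.

Extend each coordinate of $G$ from this subset to a 6-Lipschitz function on the whole space. The extension is at bounded distance from $G$, so it is also proper of degree one. ∎

Recall that a bounded map from a proper metric space $Z$ to a Euclidean space extends over the Higson corona $\nu Z$ if and only if, for each $R$, its oscillation on $R$-balls tends to zero at infinity.

DEFINITION [Dr1]. Let $Z$ be a connected open oriented $q$-manifold with an isometric action of $\Gamma$. It is *$\Gamma$-hypereuclidean* if there is a map $\nu Z\to S^{q-1}$ such that the pullback of $[S^{q-1}]$ is fixed by $\Gamma$ and has coboundary $1\in H^q_c(Z)=\mathbf Z$.

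This forces $\Gamma$ to preserve the orientation, as is tacitly assumed in [Dr1, Lemma 5.3].

**Theorem 4.3.** *If the manifold in Theorem 4.2 is orientable, then $X\times\mathbf R^{4d+4}$ is $\Gamma$-hypereuclidean.*

*Proof.* For a generator $\gamma$ of $\Gamma$, let $A$ be an arc from $x_0$ to $\gamma x_0$. The maps $f_0$ and $f_0\gamma^{-1}$ from $X\setminus A$ to $\mathbf R^m\setminus0$ have the same degree, so they are homotopic. Keep this homotopy outside a bounded neighborhood of $A$, and extend it inside by the Tietze theorem. This gives an admissible homotopy from $f_0$ to $f_0\gamma^{-1}$.

Let $P$ be the Cayley graph of $\Gamma$ for a finite generating set, with each edge cut into three. Placing these homotopies over the edges of $P/\Gamma$ defines an admissible $f:Y\to\mathbf R^m$ with $f(x,1)=f_0(x)$. Theorem 3.3 with $b=1$ and Lemma 4.1 give proper maps $G_p$ on $Z=X\times\mathbf R^{4d+4}$. The map $G_1$ has degree one, and $G_\gamma=G_1\circ(\gamma^{-1}\times1)$.

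Put $\widehat G_p=G_p/(1+|G_p|)$. For any vectors $e,e'$,
$$\Big|\frac e{1+|e|}-\frac{e'}{1+|e'|}\Big|\le\frac{2|e-e'|}{1+|e|}.$$
By this inequality and Lemma 4.1, $\widehat G_p$ extends to a map from the pair $(Z\cup\nu Z,\nu Z)$ to the unit ball and its boundary sphere. By naturality of the coboundary, the class defined on $\nu Z$ by $\widehat G_1$ has coboundary $[G_1]=1$.

By the same inequality and (c), $\widehat G_p$ depends continuously on $p$ in the supremum norm. A path in $P$ from $1$ to $\gamma$ therefore gives a homotopy on $\nu Z$ from $\widehat G_1$ to $\widehat G_1\circ(\gamma^{-1}\times1)$. So the class is fixed by $\Gamma$. ∎

## §5 Application to the Novikov Conjecture

In this section (co)homology is rational. Besides duality and transversality, we use three classical facts.

* **Hirzebruch.** A closed oriented smooth manifold $V$ has $\operatorname{sign}V=\langle L(V),[V]\rangle$.
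* **Atiyah [At], Kodaira [Ko].** There is a smooth bundle $T\to\Sigma$, whose base and fiber are closed oriented surfaces, with $\operatorname{sign}T\ne0$.
* **Serre [Se].** Let $M$ be a finite polyhedron and $a\in H^l(M)$. For all large $s$, some nonzero multiple of $a\times[\mathbf R^s]\in H_c^{l+s}(M\times\mathbf R^s)$ is induced by a map $M\times\mathbf R^s\to S^{l+s}$ that equals the base point outside a compact set.

For an oriented smooth manifold $Z$ without boundary and a proper map $G:Z\to\mathbf R^k$, put
$$\operatorname{sign}(Z,G)=\langle L(Z)\cup[G],[Z]\rangle .$$

**Lemma 5.1.** *Let $H:Z'\to Z$ be a proper smooth map of degree one between such manifolds. Suppose that there are a map $H':Z\to Z'$ and a homotopy $H_\tau$ from the identity to $H'H$ whose tracks have images of uniformly bounded diameter under $GH$. Then $\operatorname{sign}(Z',GH)=\operatorname{sign}(Z,G)$.*

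*Proof.* We may assume that $G$ is smooth and that $4$ divides $\dim Z-k$. Multiplying $Z$, $Z'$ and $\mathbf R^k$ by a line if necessary, we may also assume that $k=2r+1$.

*Step 1: passage to closed manifolds.* Let $E\to S$ be the $r$-th Cartesian power of $T\to\Sigma$. A product of closed hypersurfaces in Euclidean spaces again embeds as a hypersurface. So we may regard $S\times\mathbf R$ as an open subset of $\mathbf R^k$, with projection $\pi:S\times\mathbf R\to S$.

Let $U$ be the pullback of $E$ to $G^{-1}(S\times\mathbf R)$ by $\pi G$, and define $U'$ in the same way using $GH$. Choose $t\in[-1,1]$ such that both $G$ and $GH$ are transverse to $S\times\{t\}$. The level $t$ cuts $U$ along a closed manifold $V$ into two sides $U_\pm$. Likewise it cuts $U'$ along $V'$ into $U'_\pm$. The map $H$ induces proper maps $U'_\pm\to U_\pm$ and a map $j:V'\to V$ of degree one.

Since $L(\Sigma)=1$, the fiber integral of the vertical $L$-class of $T\to\Sigma$ is $\operatorname{sign}T$ times the fundamental cohomology class of $\Sigma$. The signature theorem therefore gives
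$$\operatorname{sign}V=\pm(\operatorname{sign}T)^r\operatorname{sign}(Z,G),\qquad \operatorname{sign}V'=\pm(\operatorname{sign}T)^r\operatorname{sign}(Z',GH),$$
with the same sign in both formulas. It suffices to prove that $\operatorname{sign}V'=\operatorname{sign}V$.

*Step 2: the kernel of $j_*$ dies in $U'$.* Fix a connection on $E$ and a Riemannian metric on $S$. For $e\in E$, and for $s\in S$ close to the point below $e$, let $e\cdot s$ be the parallel translate of $e$ along the short geodesic to $s$.

Before Step 1 we may multiply $G$ by a small positive constant. Then the tracks that begin over $S\times[-1,1]$ stay over $S\times\mathbf R$, and their projections to $S$ are as small as we wish. The formula
$$(z',e)\longmapsto\big(H_\tau z',\ e\cdot\pi GH(H_\tau z')\big)$$
now defines a homotopy of the inclusion $V'\to U'$. At $\tau=1$ it depends only on $(Hz',e)=j(z',e)$. Since $j$ is a surjection of compact spaces, the final map factors through $j$.

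*Step 3: the kernel has signature zero.* Work in the middle-dimensional homology of $V'$. Let $j^!$ be the transfer defined by Poincaré duality, and put $J=\ker j_*$. Because $j$ has degree one, there is an orthogonal splitting
$$H_*(V')=j^!H_*(V)\oplus J,$$
in which the first summand is isometric to $H_*(V)$ and the projection to $J$ is $1-j^!j_*$.

Let $I_\pm$ be the subspaces of classes that bound in $U'_\pm$. They are isotropic for the intersection form. They are preserved by $j^!j_*$, since the induced maps and transfers for $(U'_\pm,V')\to(U_\pm,V)$ commute with the boundary maps.

By Step 2 and the Mayer–Vietoris sequence of $U'=U'_+\cup U'_-$, we have $J\subset I_++I_-$. Projecting to $J$ gives
$$J=(J\cap I_+)+(J\cap I_-).$$
So the nondegenerate space $J$ has an isotropic subspace of at least half its dimension, and its signature is zero. ∎

**Theorem 5.2.** *If $B\Gamma$ is a finite complex and $\operatorname{asdim}\Gamma<\infty$, then the Novikov Conjecture holds for $\Gamma$.*

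*Proof.* Let $M=B\Gamma$ be a finite polyhedron with universal cover $X$, and let $a\in H^l(M)$. Embed $M$ piecewise linearly in $\mathbf R^s$ with $s$ large. After replacing $a$ by a nonzero multiple, we have a map $f_0:M\times\mathbf R^s\to S^{l+s}$ that induces $a\times[\mathbf R^s]$ and equals the base point $e$ outside a compact set.

Let $O\subset\mathbf R^s$ be an open neighborhood that retracts to $M$, and let $\widetilde O\supset X$ be the induced $\Gamma$-covering. For $x\in X$ and a short vector $\xi\in\mathbf R^s$, lifting a segment defines a point $x+\xi\in\widetilde O$. The map $(x,\xi)\mapsto(x,x+\xi)$ identifies the product of $M$ and a small open ball with an open subset of $(X\times\widetilde O)/\Gamma$. We regard this subset as $M\times\mathbf R^s$ and extend $f_0$ by the constant $e$.

Take $P=\widetilde O\times\mathbf R$, with a triangulation lifted from $O\times\mathbf R$. On $Y=(X\times\widetilde O)/\Gamma\times\mathbf R$ define
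$$f(y,t)=(1-t)e+tf_0(y)\in\mathbf R^{l+s+1}.$$
The map $(e',t)\mapsto(1-t)e+te'$ on $S^{l+s}\times\mathbf R$ has a single zero, at $(-e,\frac12)$, and this zero is nondegenerate. Hence $f$ is admissible, and $[f]$ is the extension by zero of $\pm a\times[\mathbf R^{s+1}]$ from the open subset $M\times\mathbf R^{s+1}$. Let $F$ be the map given by Theorem 3.3.

Given $u:N\to M$, let $\tilde u:\widetilde N\to X$ be the induced map of $\Gamma$-coverings. Put
$$Z=(\widetilde N\times P)/\Gamma\times\mathbf R^n,\qquad G(x,p,v)=F(\tilde u(x),p,v).$$
The smooth oriented manifold $Z$ is the pullback by $u$ of the bundle $Y\times\mathbf R^n\to M$. Thus $G$ is proper, and $[G]$ is the extension by zero of $\pm u^*a\times[\mathbf R^{s+1+n}]$ from the open subset $N\times\mathbf R^{s+1+n}$.

Since $P/\Gamma$ is open in a Euclidean space, $TZ$ is the pullback of $TN$ plus a trivial bundle. Therefore
$$\operatorname{sign}(Z,G)=\pm\sigma_a(N,u),\tag{5.1}$$
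with a sign that depends only on the dimensions.

Now let $h:N'\to N$ be an orientation-preserving homotopy equivalence, which we may take to be smooth. Construct $Z'$ and $G'$ from $uh$ in the same way. The lift $\tilde h:\widetilde N'\to\widetilde N$ induces a proper smooth map $H:Z'\to Z$ of degree one, and $G'=GH$.

Choose an equivariant homotopy inverse $\tilde h'$ of $\tilde h$, and an equivariant homotopy from the identity to $\tilde h'\tilde h$. Since $N'$ is compact, its tracks have images of uniformly bounded diameter in $X$. Multiply $\tilde h'$ and this homotopy by the identity of $P\times\mathbf R^n$. By Theorem 3.3(a), the resulting tracks have images of uniformly bounded diameter under $G'$.

Lemma 5.1 and (5.1) give $\sigma_a(N',uh)=\sigma_a(N,u)$. ∎

**Corollary 5.3.** *The Novikov Conjecture holds for every closed aspherical manifold whose fundamental group has finite asymptotic dimension.*

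*Proof.* A closed manifold has the homotopy type of a finite complex [We], so Theorem 5.2 applies to its fundamental group. ∎

## References

[At] M. Atiyah, *The signature of fibre-bundles*, in Global Analysis, Univ. Tokyo Press, 1969, 73–84.

[Ba] A. Bartels, *Squeezing and higher algebraic K-theory*, K-Theory 28 (2003), 19–37.

[C-F-Y] S. Chang, S. Ferry, G. Yu, *Bounded rigidity of manifolds and asymptotic dimension growth*, J. K-Theory 1 (2008), 129–144.

[C-G] G. Carlsson, B. Goldfarb, *The integral K-theoretic Novikov conjecture for groups with finite asymptotic dimension*, Invent. Math. 157 (2004), 405–418.

[C-G-M] A. Connes, M. Gromov, H. Moscovici, *Group cohomology with Lipschitz control and higher signatures*, Geom. Funct. Anal. 3 (1993), 1–78.

[C-W-Z] Q. Cheng, Y. Wang, Y. Zhang, *Uniform embeddings of Banach space spheres into Hilbert spaces and Property (H)*, arXiv:2610.06543.

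[Dr1] A. Dranishnikov, *HyperEuclidean manifolds and the Novikov Conjecture*, arXiv:math/0102153.

[Dr2] A. Dranishnikov, *Lipschitz cohomology, Novikov conjecture, and expanders*, arXiv:math/0205172.

[D-F-W] A. Dranishnikov, S. Ferry, S. Weinberger, *An etale approach to the Novikov conjecture*, arXiv:math/0509644.

[F-H] F. T. Farrell, W.-C. Hsiang, *On Novikov's conjecture for non-positively curved manifolds, I*, Ann. of Math. 113 (1981), 199–209.

[G] M. Gromov, *Positive curvature, macroscopic dimension, spectral gaps and higher signatures*, in Functional Analysis on the Eve of the 21st Century, Vol. II, Birkhäuser, 1996, 1–213.

[Hi] N. Higson, *Bivariant K-theory and the Novikov conjecture*, Geom. Funct. Anal. 10 (2000), 563–581.

[H-R] N. Higson, J. Roe, *Amenable group actions and the Novikov conjecture*, J. Reine Angew. Math. 519 (2000), 143–153.

[Ko] K. Kodaira, *A certain type of irregular algebraic surfaces*, J. Analyse Math. 19 (1967), 207–215.

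[N] S. P. Novikov, *Topological invariance of rational Pontrjagin classes*, Dokl. Akad. Nauk SSSR 163 (1965), 298–300.

[P-R-W] E. Pedersen, J. Roe, S. Weinberger, *On the homotopy invariance of the boundedly controlled analytic signature of a manifold over an open cone*, in London Math. Soc. Lecture Notes 227, 1995, 285–300.

[Se] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953), 258–294.

[We] J. West, *Mapping Hilbert cube manifolds to ANR's: a solution of a conjecture of Borsuk*, Ann. of Math. 106 (1977), 1–18.

[Wr] N. Wright, *The coarse Baum–Connes conjecture via $C_0$ coarse geometry*, J. Funct. Anal. 220 (2005), 265–303.

[Yu] G. Yu, *The Novikov conjecture for groups with finite asymptotic dimension*, Ann. of Math. 147 (1998), 325–355.
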